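# Effective Stembridge stability: a linear stable range for Kronecker coefficients in every direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam and Snowden proved that if the Kronecker coefficients $g(d\theta)$ equal $1$ for all $d\ge1$, then every sequence $g(\eta+d\theta)$ is eventually constant. Pelletier gave a geometric proof and explicit stable ranges for two triples $\theta$. We give an explicit stable range for every stable triple. It is linear in $|\eta|$ and depends on $\theta$ only through the lengths of two of its partitions. We also replace the infinite hypothesis by a test on two coefficients, and extend the range to arbitrary $\theta$ as a range of quasi-polynomiality. Explicit examples show that both the range and the test must grow exponentially with the lengths.

## 1. Introduction

A *triple* consists of three partitions of the same integer, called its size. We write $g(\theta)$ for the Kronecker coefficient of a triple $\theta$, with $g(0)=1$. A nonzero triple $\theta$ is *stable* if $g(\theta)>0$ and $d\mapsto g(\eta+d\theta)$ is eventually constant for every triple $\eta$. In that case, $D(\theta;\eta)$ denotes the least integer $D\geq0$ from which the sequence is constant.

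### 1.1 Previously known results

- Stembridge [St] proved that a stable triple satisfies $g(d\theta)=1$ for all $d\ge1$. Sam and Snowden [SS] proved the converse. Paradan [Pa] extended it to general branching problems and described the limit.
- Pelletier [Pe] reproved the converse and bounded $D(\theta;\eta)$ by a threshold defined through semistable loci. He made this bound explicit for $((1),(1),(1))$ and $((1,1),(1,1),(2))$.
- For $((1),(1),(1))$, earlier explicit bounds are due to Brion, Vallejo, and Briand–Orellana–Rosas; see [BOR]. Bounds are also known for certain rectangular directions [PP, V]. Manivel [M] and Vallejo [V] constructed large families of stable triples.
- When the lengths of all the partitions are bounded, $g$ is piecewise quasi-polynomial [MS].

General degree bounds for invariants, or general bounds on chamber walls, make stability effective in principle. Applied directly, they give constants that grow at least exponentially with the number of rows of $\eta$. I know of no earlier explicit range linear in $|\eta|$ for all stable triples, and of no lower bounds like those below. This account of the literature is from memory.

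### 1.2 New results

Let $\theta=(\alpha,\beta,\gamma)$ be a nonzero triple and $\eta=(\lambda,\mu,\nu)$ a triple of size $n$. Put
$$a=\ell(\alpha),\qquad b=\ell(\beta),\qquad l=\ell(\gamma),$$
$$\Delta=\binom{a+b-2}{a-1},\qquad D_0=\max\{0,(2n-1)\Delta\}.$$
By symmetry, one may take $\alpha,\beta$ to be the two shortest partitions of $\theta$. There is no restriction on the lengths of $\lambda,\mu,\nu$.

**Theorem 1 (effective stability).** *Suppose that $g(\theta)>0$ and that $g(N\theta)=1$ for one integer $N\ge(ab\Delta)^2$. Then $\theta$ is stable, and for every triple $\eta$ of size $n\ge1$,*
$$D(\theta;\eta)\le(2n-1)\binom{a+b-2}{a-1}.$$

By Stembridge's result, every stable triple satisfies the hypothesis. Thus Theorem 1 both weakens the hypothesis and strengthens the conclusion of the main theorem of [SS] and [Pe].

**Theorem 2 (all directions).** *For arbitrary $\theta\neq0$ and $\eta$, there are polynomials $P_\zeta$ of degree less than $abl$ such that*
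$$g(\eta+d\theta)=\sum_\zeta P_\zeta(d)\,\zeta^d\qquad\text{for all integers }d>D_0,$$
*where $\zeta$ runs over the roots of unity of order at most $\Delta$.*

**Theorem 3 (lower bounds).** *Let $Q\ge2$ be an integer.*

*(a) For every $a\ge2$, there are a stable triple $\theta$ with $\ell(\alpha)=a$ and $\ell(\beta)=(a-1)(Q+1)+3$, and a nonzero triple $\eta$, such that*
$$D(\theta;k\eta)\ge\tfrac12Q^{a-1}\,|k\eta|\qquad\text{for all }k\ge1.$$

*(b) Let $\eta_0=((2),(1,1),(1,1))$. For every $m\ge2$, there is a triple $\theta$ with $\ell(\alpha)\le4m$, $\ell(\beta)\le2m(Q+1)$ and $|\theta|\le16m^3(Q+1)^2$ such that*
$$g(s\eta_0+d\theta)=1+\min\Big\{s,\Big\lfloor \frac d{Q^{m-1}}\Big\rfloor\Big\}\qquad\text{for all integers }s,d\ge0.$$

In (b), $\theta$ is stable and $D(\theta;\eta_0)=Q^{m-1}$. Taking $Q=2$ shows that no general stable range can be polynomial in $|\theta|+|\eta|$. Moreover, $\eta_0+\theta$ is not stable, although its first $Q^{m-1}-1$ dilates all have coefficient $1$.

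Now consider all $\theta$ with $\ell(\alpha)\le a$ and $\ell(\beta)\le b$. Let $C(a,b)$ be the supremum of $D(\theta;\eta)/|\eta|$ over the stable ones and all $\eta\ne0$. Let $N(a,b)$ be the least $N\geq1$ for which $g(\theta)=g(N\theta)=1$ always implies stability.

**Corollary 4.** *For each fixed $a\ge2$, we have $C(a,b)=\Theta(b^{a-1})=\Theta(\Delta)$ as $b\to\infty$. For all $a,b\ge36$,*
$$\Delta^{1/48}\le C(a,b)\le2\Delta,\qquad \Delta^{1/48}\le N(a,b)\le(ab\Delta)^2 .$$

We also show that Pelletier's geometric threshold is exact after dilating $\eta$ (Proposition 9).

I do not determine the exact exponential growth rate of $C(a,a)$. For the particular directions treated in [BOR] and [Pe], the specialised bounds are finer than Theorem 1.

**Sources of ideas.** Comparing semistable loci is Pelletier's strategy. The Euler characteristic argument in Section 5 follows [Pe], which credits Kumar and Prasad. The use of graded modules follows [SS]. Bounding wall normals by integer linear algebra is familiar from work on moment polytopes, such as [BCMW]. Lemma 10 is a face reduction of the kind used in [M, V]. Exponential phenomena for three-way arrays also occur in [FR]. The main new ingredients are Proposition 6, whose bound does not depend on the ambient dimensions, and the constructions of Section 6.

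## 2. A polyhedral estimate

Choose integers $p,q$ at least as large as the lengths of all six partitions, and put $r=pq$. Regard triples as vectors in $\mathbb Z^p\oplus\mathbb Z^q\oplus\mathbb Z^r$, with standard bases $\mathbf e_i,\mathbf f_j,\mathbf g_k$. Put
$$\omega_{ijk}=\mathbf e_i+\mathbf f_j+\mathbf g_k .$$
The *core* is the set of $\omega_{ijk}$ with $i\le a$, $j\le b$ and $k\le l$.

**Lemma 5.** *Let $\Omega_0$ be a subset of the core in which every third index $k\le l$ occurs.*

*(i) If $\theta\in\operatorname{span}\Omega_0$, then $m\theta\in\mathbb Z\Omega_0$ for some integer $1\le m\le\Delta$.*

*(ii) Otherwise, there are numbers $x_i,y_j,z_k$, for $i\le a$, $j\le b$, $k\le l$, satisfying*
$$x_i\le0,\qquad y_j\le0,\qquad x_i+y_j\ge-\Delta,\qquad 0\le z_k\le\Delta,$$
*such that the linear form with these coefficients vanishes on $\Omega_0$ and is at least $1$ on $\theta$.*

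*Proof.* Call the vectors
$$\mathbf e_i-\mathbf e_{i'}+\mathbf f_j-\mathbf f_{j'}\qquad(i,i'\le a,\ \ j,j'\le b)$$
*moves*, allowing $i=i'$ or $j=j'$. They generate the lattice
$$\Lambda=\Big\{(u,v)\in\mathbb Z^a\oplus\mathbb Z^b:\ \sum u_i=\sum v_j=0\Big\}.$$
Deleting $u_a$ and $v_b$ identifies $\Lambda$ with $\mathbb Z^s$, where $s=a+b-2$.

Consider an $s\times s$ matrix whose columns are moves. Its first $a-1$ rows form a submatrix of the incidence matrix of a directed graph, so all their minors lie in $\{0,\pm1\}$. The same holds for its last $b-1$ rows. By Laplace expansion, its determinant has absolute value at most $\binom s{a-1}=\Delta$.

For each $k\le l$, choose $\omega^{(k)}=\omega_{i_kj_kk}\in\Omega_0$. Put
$$w=\theta-\sum_k\gamma_k\omega^{(k)}\in\Lambda,\qquad \mathcal R=\{\omega_{ijk}-\omega^{(k)}:\omega_{ijk}\in\Omega_0\}.$$
The elements of $\mathcal R$ are moves. Comparing $\mathbf g$-coordinates shows that $\theta\in\operatorname{span}\Omega_0$ if and only if $w\in\operatorname{span}\mathcal R$.

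Choose a basis $\rho_1,\dots,\rho_h$ of $\operatorname{span}\mathcal R$ inside $\mathcal R$. Extend it by moves to a basis $\rho_1,\dots,\rho_s$ of $\Lambda\otimes\mathbb R$, with dual basis $\rho_1^*,\dots,\rho_s^*$. Let $m=|\det(\rho_1,\dots,\rho_s)|$, an empty determinant being $1$. Then $1\le m\le\Delta$. By Cramer's rule, each form $m\rho_i^*$ is integral on $\Lambda$ and has absolute value at most $\Delta$ on every move.

If $w\in\operatorname{span}\mathcal R$, it follows that $mw\in\mathbb Z\mathcal R$. This proves (i).

Otherwise, some form $\varphi=\pm m\rho_i^*$ with $i>h$ satisfies $\varphi(w)\ge1$. It vanishes on $\mathcal R$. Write $\varphi(u,v)=\sum x_iu_i+\sum y_jv_j$. Adding a constant to all the $x_i$, and another to all the $y_j$, we may assume $\max x_i=\max y_j=0$.

Each $x_i+y_j$ is then the value of $\varphi$ on a move, so it is at least $-\Delta$. Set $z_k=-x_{i_k}-y_{j_k}\in[0,\Delta]$. The resulting form vanishes on $\mathcal R$ and on every $\omega^{(k)}$, hence on $\Omega_0$. Its value on $\theta$ is $\varphi(w)\geq 1$. ∎

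**Proposition 6.** *Let $\Omega$ be any set of vectors $\omega_{ijk}$. The condition $\eta+t\theta\in\operatorname{cone}\Omega$ holds either for all real $t>D_0$ or for none. In the first case, $\theta\in\operatorname{cone}\Omega$.*

*Proof.* The last assertion follows by dividing by $t$, since the cone is closed. The first is clear for $n=0$, so assume $n\ge1$.

The set $I_\Omega=\{t\in\mathbb R:\eta+t\theta\in\operatorname{cone}\Omega\}$ is a closed interval, possibly empty or unbounded. It suffices to show that every finite endpoint $t>0$ satisfies $t\le(2n-1)\Delta$.

The cone is defined by finitely many linear inequalities. At an endpoint $t$, there is therefore a linear form $\Psi$, nonnegative on $\Omega$, with $\Psi(\eta+t\theta)=0$ and $\Psi(\theta)\ne0$. Setting $\Omega'=\Omega\cap\ker\Psi$, we get
$$\eta+t\theta=\sum_{\omega\in\Omega'}c_\omega\,\omega\quad\text{with }c_\omega\ge0,\qquad \theta\notin\operatorname{span}\Omega'. \tag{1}$$
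Let $\Omega_0$ be the intersection of $\Omega'$ with the core.

*Case 1: some $k\le l$ does not occur as a third index in $\Omega_0$.* Every vector in (1) with third index $k$ then has $i>a$ or $j>b$. Comparing coordinates gives
$$t\le\nu_k+t\gamma_k\le\sum_{i>a}\lambda_i+\sum_{j>b}\mu_j\le2n-2.$$

*Case 2: every $k\le l$ occurs.* Take the form given by Lemma 5(ii). Extend it to a form $\Phi$ on the whole space by setting
$$x_i=-\Delta\ \ (i>a),\qquad y_j=-\Delta\ \ (j>b),\qquad z_k=0\ \ (k>l).$$
Then $\Phi$ vanishes on $\Omega_0$ and is nonpositive on every $\omega_{ijk}$ outside the core. By (1), $\Phi(\eta+t\theta)\le0$. Since $\Phi(\theta)\ge1$ and all $z_k\ge0$,
$$t\le-\Phi(\eta)\le-\sum_i\lambda_ix_i-\sum_j\mu_jy_j .$$
The right side has one term for each of the $2n$ boxes of $\lambda$ and $\mu$, and each term is at most $\Delta$. The first box of $\lambda$ and the first box of $\mu$ together contribute $-x_1-y_1\le\Delta$. Hence $t\le(2n-1)\Delta$. ∎

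## 3. Semistable loci

Let $V_1=\mathbb C^p$, $V_2=\mathbb C^q$ and $V_3=(V_1\otimes V_2)^*$. The group $G=\mathrm{GL}(V_1)\times\mathrm{GL}(V_2)$ acts on the product of complete flag varieties
$$X=\mathrm{Fl}(V_1)\times\mathrm{Fl}(V_2)\times\mathrm{Fl}(V_3).$$
A *frame* of $F\in X$ is a choice of bases $(v_i),(w_j),(\phi_k)$ whose initial segments span the three flags. Its *support* is
$$\{\omega_{ijk}:\phi_k(v_i\otimes w_j)\ne0\}.$$

For a partition $\pi$, put
$$v^\pi=\bigotimes_i(v_1\wedge\dots\wedge v_i)^{\otimes(\pi_i-\pi_{i+1})}.$$
For a triple $\xi=(\xi^1,\xi^2,\xi^3)$ with lengths at most $p,q,r$, put $\widehat F_\xi=v^{\xi^1}\otimes w^{\xi^2}\otimes\phi^{\xi^3}$. The lines $\mathbb C\widehat F_\xi$ do not depend on the frames. They form a $G$-linearised line bundle on $X$, whose dual we call $L_\xi$.

We have $L_{\xi+\xi'}=L_\xi\otimes L_{\xi'}$. The Borel–Weil theorem and Schur–Weyl duality give, as in [Pe, §2.1],
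$$g(\xi)=\dim H^0(X,L_\xi)^G. \tag{2}$$
Multiplication by a nonzero section is injective, so
$$g(\theta)>0\quad\Longrightarrow\quad g(\xi+\theta)\ge g(\xi). \tag{3}$$

Let $X^{ss}(\xi)$ be the set of points at which some invariant section of a positive power of $L_\xi$ is nonzero. This definition extends to rational $\xi$ by scaling. The Hilbert–Mumford criterion [MFK] says that $F\notin X^{ss}(\xi)$ if and only if some one-parameter subgroup $\tau$ of $G$ satisfies $\tau(t)\widehat F_\xi\to0$ as $t\to0$. We use it in the following form.

**Lemma 7.** *A point $F$ lies in $X^{ss}(\xi)$ if and only if $\xi\in\operatorname{cone}\Omega$ for the support $\Omega$ of every frame of $F$.*

*Proof.* We may assume that $\xi$ is integral. Given $\tau$, let $\operatorname{ord}(v)$ be the least $\tau$-weight occurring in a nonzero vector $v$. Call the component of that weight the *initial component* of $v$.

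Suppose that $\xi\notin\operatorname{cone}\Omega$ for some frame. There is an integral linear form $\Phi$, with coefficients $x_i,y_j,z_k$, that is nonpositive on $\Omega$ and positive on $\xi$. Let $\tau$ act on $v_i$ with weight $x_i$ and on $w_j$ with weight $y_j$. Then
$$\operatorname{ord}(\phi_k)=\min\{-x_i-y_j:\omega_{ijk}\in\Omega\}\ge z_k.$$
Hence $\operatorname{ord}(\widehat F_\xi)\ge\Phi(\xi)>0$, and $F$ is unstable.

Conversely, suppose that $\tau(t)\widehat F_\xi\to0$. We can choose a frame in which the initial components of each basis are linearly independent. Indeed, if the initial component of a basis vector depends on the earlier ones, subtracting a combination of earlier basis vectors increases its order. This can happen only finitely often.

Let $\Phi$ have coefficients $x_i=\operatorname{ord}v_i$, $y_j=\operatorname{ord}w_j$ and $z_k=\operatorname{ord}\phi_k$. By independence, $\Phi(\xi)=\operatorname{ord}(\widehat F_\xi)>0$. If $x_i+y_j+z_k>0$, then
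$$\phi_k(v_i\otimes w_j)=(\tau(t)\phi_k)\big(\tau(t)v_i\otimes\tau(t)w_j\big)\longrightarrow0,$$
so this number is zero. Thus $\Phi$ is nonpositive on the support, and $\xi$ is not in its cone. ∎

Proposition 6 and Lemma 7 give the following.

**Corollary 8.** *For rational $t>D_0$, the set $X^{ss}(\eta+t\theta)$ is independent of $t$ and is contained in $X^{ss}(\theta)$.*

## 4. The stable range

Define the geometric threshold
$$\delta(\eta)=\sup\Big(\{0\}\cup\{t\in\mathbb Q_{>0}:X^{ss}(\eta+t\theta)\not\subset X^{ss}(\theta)\}\Big).$$
Corollary 8 gives $\delta(\eta)\le D_0$. By scaling, $\delta(k\eta)=k\delta(\eta)$.

The inequality $D\le\lceil\delta\rceil$ below is essentially Pelletier's criterion, for which we give a short proof. The equality shows that this criterion loses nothing after dilation.

**Proposition 9.** *Suppose that $g(d\theta)=1$ for all $d\ge1$. Then $\theta$ is stable and*
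$$D(\theta;\eta)\le\lceil\delta(\eta)\rceil\le D_0 .$$
*Moreover, $D(\theta;k\eta)=k\,\delta(\eta)$ for all sufficiently divisible $k$.*

*Proof.* Let $\sigma$ span $H^0(X,L_\theta)^G$. Then $\sigma^d$ spans $H^0(X,L_{d\theta})^G$, so $X^{ss}(\theta)=\{\sigma\ne0\}$. By (3), the sequence $g(\eta+d\theta)$ is nondecreasing.

Suppose that it increases strictly from $d-1$ to $d$. Then there is an invariant section $h$ of $L_{\eta+d\theta}$ such that $h/\sigma$ is not regular. Since $X$ is smooth, $h/\sigma$ has a pole along a component of the divisor of $\sigma$. Thus
$$\frac uv:=\min_Z\frac{\operatorname{mult}_Zh}{\operatorname{mult}_Z\sigma}<1,$$
where $Z$ runs over these components and $u\geq0$, $v\geq1$ are integers.

The section $h^v/\sigma^u$ of $L_{v\eta+(vd-u)\theta}$ is regular and invariant. It does not vanish identically on a component $Z$ attaining the minimum. Therefore $X^{ss}(\eta+(d-u/v)\theta)$ meets $\{\sigma=0\}$, and
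$$\delta(\eta)\ge d-u/v>d-1.$$
So $d\le\lceil\delta(\eta)\rceil$. This proves stability and the inequalities.

The last assertion is now clear if $\delta(\eta)=0$, so assume $\delta(\eta)>0$. By Lemma 7, the rational $t\ge0$ for which a given point lies in $X^{ss}(\eta+t\theta)$ are those in an intersection of intervals $I_\Omega$. There are finitely many such intervals, and they are closed with rational endpoints. Hence the supremum defining $\delta(\eta)$ is rational and attained.

Choose $F\in X^{ss}(\eta+\delta(\eta)\theta)$ with $\sigma(F)=0$. For sufficiently divisible $k$, the number $k\delta(\eta)$ is an integer and some invariant section of $L_{k\eta+k\delta(\eta)\theta}$ is nonzero at $F$. This section is not divisible by $\sigma$, so $D(\theta;k\eta)\ge k\delta(\eta)$. The first part, applied to $k\eta$, gives the reverse inequality. ∎

## 5. Proofs of Theorems 2 and 1

We use the following published results. In the first two, a complex reductive group $G$ acts on a smooth projective variety $Z$, and $L$ is an ample linearised line bundle.

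- **GIT quotients** [MFK]. There is a good quotient $\pi:Z^{ss}(L)\to Y$ with $Y$ projective. A positive power of $L|_{Z^{ss}(L)}$ is equivariantly isomorphic to the pullback of a line bundle on $Y$.
- **Teleman's theorem** [T, §2]. Restriction gives $H^i(Z,L)^G\cong H^i(Z^{ss}(L),L)^G$ for all $i$.
- **Snapper's theorem** [K, Chapter I]. For a coherent sheaf $\mathcal F$ and a line bundle $\mathcal N$ on a projective variety, $\chi(\mathcal F\otimes\mathcal N^k)$ is a polynomial in $k\in\mathbb Z$.

### Proof of Theorem 2

**Step 1: the sequence is a quasi-polynomial for all $d>D_0$.**

Let $Z$ be the product of partial flag varieties obtained from $X$ by keeping the subspaces indexed by the descents of the three partitions in $\eta+\theta$. The bundles $L_\eta$ and $L_\theta$ come from $Z$, and $L_{\eta+d\theta}$ is ample on $Z$ for $d\ge1$. Its sections on $Z$ and on $X$ agree. Its higher cohomology vanishes by the Borel–Weil–Bott theorem.

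By Corollary 8, the set $U=Z^{ss}(L_{\eta+d\theta})$ is the same for all $d>D_0$. If $U$ is empty, all these Kronecker coefficients vanish. Otherwise, let $\pi:U\to Y$ be the good quotient. Being a categorical quotient, it does not depend on $d$.

The sheaves $\mathcal F_d=(\pi_*L_{\eta+d\theta})^G$ are coherent. The map $\pi$ is affine and taking invariants is exact. Hence Teleman's theorem and (2) give
$$g(\eta+d\theta)=\chi(Y,\mathcal F_d)\qquad(d>D_0).$$

For two consecutive values of $d>D_0$, a common power of the bundles $L_{\eta+d\theta}|_U$ descends to $Y$. Taking their ratio gives $L_\theta^m|_U\cong\pi^*\mathcal N$ for some $m\ge1$ and some line bundle $\mathcal N$ on $Y$. By the projection formula, $\mathcal F_{d+km}\cong\mathcal F_d\otimes\mathcal N^k$. Snapper's theorem now shows that $g(\eta+d\theta)$ is polynomial on each residue class modulo $m$, throughout the range $d>D_0$.

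**Step 2: the stated formula holds for large $d$.**

Grade the polynomial ring $S=\mathbb C[T_{ijk}]$ by $\deg T_{ijk}=\omega_{ijk}$. Multiply the Cauchy identity
$$\prod_{i,j,k}(1-x_iy_jz_k)^{-1}=\sum_\xi g(\xi)\,s_{\xi^1}(x)s_{\xi^2}(y)s_{\xi^3}(z)$$
by the three Vandermonde determinants and compare coefficients. This gives
$$g(\xi)=\sum_{w\in\mathfrak S_p\times\mathfrak S_q\times\mathfrak S_r}\operatorname{sgn}(w)\dim S_{\xi+\mathbf s-w\mathbf s},$$
where $\mathbf s$ consists of the three staircase vectors. It therefore suffices to treat $d\mapsto\dim S_{\kappa+d\theta}$ for a fixed integer vector $\kappa$.

Put
$$A=\bigoplus_{d\ge0}S_{d\theta},\qquad M=\bigoplus_{d\ge0}S_{\kappa+d\theta},$$
both graded by $d$. The algebra $A$ is finitely generated by Gordan's lemma. The $A$-module $M$ is finitely generated by Dickson's lemma, applied to the pairs consisting of an exponent vector and its degree $d$.

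Let $\Pi$ be the polytope of nonnegative real arrays $(c_{ijk})$ with $\sum c_{ijk}\omega_{ijk}=\theta$. All these arrays are supported in the core. The support of a vertex $c$ is linearly independent and involves every $k\le l$. By Lemma 5(i), $m_c\,c$ is integral for some integer $1\le m_c\le\Delta$.

Every monomial of $A$ has a power in the subalgebra generated by the monomials $T^{m_cc}$. Thus $A$, and hence $M$, is finite over that subalgebra. By the Hilbert–Serre theorem, the Hilbert series of $M$ is a rational function with denominator $\prod_c(1-z^{m_c})$. Its poles are therefore roots of unity of order at most $\Delta$.

Finally, $S_{d\theta}$ consists of forms of degree $d|\theta|$ in $abl$ variables. Hence $\dim A_d$, and so $\dim M_d$, is $O(d^{abl-1})$. This proves the formula, with the stated degrees, for large $d$.

Two quasi-polynomials that agree for large $d$ are equal. By Step 1, the formula holds for all $d>D_0$. ∎

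### Proof of Theorem 1

Since $g(\theta)>0$, the Schur module $\mathbb S^\gamma(\mathbb C^a\otimes\mathbb C^b)$ is nonzero, so $l\le ab$. There are at most $\Delta^2$ roots of unity of order at most $\Delta$.

Apply Theorem 2 with $\eta=0$. The sequence $(g(d\theta)-1)_{d\ge1}$ satisfies the linear recurrence with characteristic polynomial $\prod_\zeta(z-\zeta)^{abl}$. The order of this recurrence is at most $(ab\Delta)^2\le N$.

By (3), $1\le g(d\theta)\le g(N\theta)=1$ for $1\le d\le N$. So the first $N$ terms of the sequence vanish, and the recurrence forces all of them to vanish. Proposition 9 completes the proof. ∎

## 6. Lower bounds

### 6.1 A multiplicity formula

Assign positions $x_1<\dots<x_a$ to the rows and $y_1<\dots<y_b$ to the columns of an $a\times b$ grid. A cell $c=(i,j)$ has *weight* $\operatorname{wt}(c)=\mathbf e_i+\mathbf f_j$ and *level* $\operatorname{lev}(c)=x_i+y_j$. A *level set* is the set of all cells of a given level.

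List the cells by weakly increasing level, breaking ties in any way. Every initial segment of the list is a Young diagram. For a Young diagram $Y$ in the grid, define the triple
$$\theta_Y=\big(\text{row lengths of }Y,\ \text{column lengths of }Y,\ (1^{|Y|})\big).$$

**Lemma 10.** *Let $\xi=\sum n_Y\theta_Y$, where $Y$ runs over initial segments and the $n_Y$ are nonnegative integers. Put $A=\sum n_Y\mathbf 1_Y$, a function on cells. For each level set $E$, let $A_E$ be the partition formed by the values of $A$ on $E$. Then $g(\xi)$ is the multiplicity of the weight $\sum_cA(c)\operatorname{wt}(c)$ in*
$$\bigotimes_E\mathbb S^{A_E}(\mathbb C^E),$$
*for the diagonal torus of $\mathrm{GL}_a\times\mathrm{GL}_b$.*

*Proof.* The values of $A$, read along the list, form $\xi^3$. Also $\sum_cA(c)\operatorname{wt}(c)=(\xi^1,\xi^2)$. The coefficient $g(\xi)$ is the dimension of the space of highest weight vectors of this weight in $W=\mathbb S^{\xi^3}(\mathbb C^a\otimes\mathbb C^b)$.

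Let $H=(\operatorname{diag}x,\operatorname{diag}y)\in\mathfrak{gl}_a\oplus\mathfrak{gl}_b$. Order the basis of $\mathbb C^a\otimes\mathbb C^b$ by our list. Each lowering operator of $\mathfrak{gl}_{ab}$ weakly increases $H$-eigenvalues, and does so strictly unless its two cells have the same level.

The lowest $H$-eigenspace of $W$ is therefore the $\prod_E\mathrm{GL}(\mathbb C^E)$-module generated by the $\mathfrak{gl}_{ab}$-highest weight vector. This is the displayed tensor product. Its eigenvalue is $\sum_cA(c)\operatorname{lev}(c)$, so it contains the whole $(\xi^1,\xi^2)$-weight space of $W$.

The raising operators of $\mathfrak{gl}_a\oplus\mathfrak{gl}_b$ strictly decrease $H$-eigenvalues, because the positions are strictly increasing. They therefore kill this weight space, which consists entirely of highest weight vectors. ∎

### 6.2 Proof of Theorem 3(a)

**The triple.** Define the row gaps $h_i=x_{i+1}-x_i$ by
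$$h_{a-1}=3,\qquad h_{i-1}=Q(h_i+1)+1\quad(2\le i\le a-1).$$
Arrange the columns in $a$ consecutive groups, with a gap of $2$ between groups. For $i\le a-1$, group $i$ is an arithmetic progression of $Q+1$ positions with step $h_i+1$. The last group consists of three positions with step $2$. There are $b=(a-1)(Q+1)+3$ columns, and all row and column gaps are at least $2$.

Let $\mathcal C$ be the set of distinct nonempty diagrams of the form $\{c:\operatorname{lev}(c)\le t\}$, and put
$$\theta=\sum_{Y\in\mathcal C}\theta_Y.$$
The full grid belongs to $\mathcal C$, so the first two partitions have lengths $a$ and $b$. For $d\theta$, the function $A$ of Lemma 10 is constant on each level set. The tensor product in that lemma is then one-dimensional, of the required weight. Thus $g(d\theta)=1$ for all $d$, and $\theta$ is stable by Proposition 9.

**Highest weight vectors.** In $\mathbb C[T_{ijk}]=\operatorname{Sym}(\mathbb C^a\otimes\mathbb C^b\otimes\mathbb C^{ab})$, the highest weight vectors of weight $\xi$ form a space of dimension $g(\xi)$. For a nonempty Young diagram $Y$ in the grid, put
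$$M_Y=\det(T_{ijk})_{(i,j)\in Y,\ 1\le k\le|Y|}.$$
Each raising operator sends $M_Y$ to a sum of determinants with a repeated row or column. So $M_Y$ is a highest weight vector, of weight $\theta_Y$. The $M_Y$ are generic determinants in different sets of variables, so they are pairwise nonproportional irreducible polynomials.

Call $\operatorname{wt}(c^*)-\operatorname{wt}(c)$ a *unit move* if $\operatorname{lev}(c^*)=\operatorname{lev}(c)+1$. To such a pair of cells associate
$$Y=\{c':\operatorname{lev}(c')\le\operatorname{lev}(c)\}\in\mathcal C,\qquad Y^*=(Y\setminus\{c\})\cup\{c^*\}.$$
The cell $c$ is a corner of $Y$. Any cell immediately above or to the left of $c^*$ has level at most $\operatorname{lev}(c^*)-2$, and so lies in $Y\setminus\{c\}$. Hence $Y^*$ is a Young diagram. It is not in $\mathcal C$, since it contains $c^*$ but not $c$. The weight of the ratio $M_{Y^*}/M_Y$ is the given unit move, with third component zero.

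**A decomposition into unit moves.** Put $\mathbf u_i=\mathbf e_{i+1}-\mathbf e_i$, and write $\mathbf f_{i,0},\mathbf f_{i,1},\dots$ for the column vectors of group $i$. The following are unit moves:
$$\mathbf f_{i,j}-\mathbf f_{i,j-1}-\mathbf u_i\qquad(1\le i\le a-1,\ 1\le j\le Q),$$
$$\mathbf u_{i-1}+\mathbf f_{i,0}-\mathbf f_{i,Q}\qquad(2\le i\le a-1).$$
For a fixed $i$ with $2\le i\le a-1$, these $Q+1$ moves sum to $\mathbf u_{i-1}-Q\mathbf u_i$. The last group gives three unit moves whose sum is $\mathbf u_{a-1}$:
$$\mathbf u_{a-1}+\mathbf f_{a,0}-\mathbf f_{a,1},\qquad \mathbf u_{a-1}+\mathbf f_{a,1}-\mathbf f_{a,2},\qquad -\mathbf u_{a-1}+\mathbf f_{a,2}-\mathbf f_{a,0}. \tag{4}$$

Let $n=Q+1$ and $\eta=((n),(1^n),(n))$. Then
$$\eta-n\theta_{(1)}=\sum_{j=1}^Q(Q+1-j)(\mathbf f_{1,j}-\mathbf f_{1,j-1}-\mathbf u_1)+\frac{nQ}2\,\mathbf u_1,$$
and
$$\mathbf u_1=\sum_{i=2}^{a-1}Q^{i-2}(\mathbf u_{i-1}-Q\mathbf u_i)+Q^{a-2}\mathbf u_{a-1}.$$
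These identities express $\eta-n\theta_{(1)}$ as a nonnegative integer combination of unit moves. Each move in (4) has coefficient $nQ^{a-1}/2$.

Let $R$ be $M_{(1)}^n$ times the corresponding product of ratios $M_{Y^*}/M_Y$. It has weight $\eta$, and its denominator involves only the $M_Y$ with $Y\in\mathcal C$. No $Y^*$ belongs to $\mathcal C$, and the diagrams $Y$ attached to (4) are not $(1)$. So $R$ has a pole of order at least $nQ^{a-1}/2$.

Let $d$ be the largest pole order of $R^k$, and put $\sigma=\prod_{Y\in\mathcal C}M_Y$, which has weight $\theta$. Then $\sigma^dR^k$ is a polynomial highest weight vector of weight $k\eta+d\theta$ that is not divisible by $\sigma$. Consequently $g(k\eta+d\theta)>g(k\eta+(d-1)\theta)$, and
$$D(\theta;k\eta)\ge d\ge\tfrac12knQ^{a-1}.\qquad∎$$

### 6.3 Proof of Theorem 3(b)

**The grid.** Take a cycle with vertices $0,1,\dots,2m-1$, and put $h_v=Q^{|m-v|}$. Label the endpoints of each edge $e$ as $e^-$ and $e^+$, so that $h_{e^+}=Qh_{e^-}$. Let $e_0=\{0,1\}$, so that $e_0^-=1$.

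For each vertex $v$, create two rows, at positions $X_v$ and $X_v+h_v$. For each edge $e$, create $Q+1$ columns, at positions $B_e+jh_{e^-}$ for $0\le j\le Q$. Choose the offsets so that:

- the $X_v$ enumerate $3Q^m\cdot\{0,\dots,2m-1\}$, with $X_1=0$;
- the $B_e$ enumerate $6mQ^m\cdot\{0,\dots,2m-1\}$, with $B_{e_0}=0$.

The grid has $4m$ rows and $2m(Q+1)$ columns.

The numbers $X_v+B_e$ are distinct multiples of $3Q^m$. The levels in the block belonging to $(v,e)$ lie in $[X_v+B_e,\,X_v+B_e+2Q^m]$. Each level set therefore lies in a single block. A block has two rows, so each level set has at most two cells.

Let $\mathbf u_v$ be the basis vector of the second row of $v$ minus that of the first. Let $\mathbf f_{e,j}$ be the column vectors of $e$. Define
$$\rho_{e,j}=\mathbf u_{e^-}+\mathbf f_{e,j-1}-\mathbf f_{e,j}\quad(1\le j\le Q),\qquad \rho_{e,0}=-\mathbf u_{e^+}+\mathbf f_{e,Q}-\mathbf f_{e,0}.$$
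Each $\rho_{e,j}$ is the difference of the weights of the two cells of a level set $E_{e,j}$. These $2m(Q+1)$ level sets are distinct. Call them *active*.

**The linear relations.** Suppose that $\sum t_{e,j}\rho_{e,j}=0$ with integer coefficients. The column coordinates vanish exactly when $t_{e,j}=t_e$ is independent of $j$. The remaining condition is
$$\sum_et_e(Q\mathbf u_{e^-}-\mathbf u_{e^+})=0.$$
At each of the vertices $0$ and $m$, it says that the two incident coefficients are opposite. Along each of the two paths from $0$ to $m$, it says that each coefficient is $Q$ times the preceding one. Thus the solutions are exactly
$$t_e=\varepsilon_ek_et\qquad(t\in\mathbb Z).$$
Here $k_e$ takes the values $1,Q,\dots,Q^{m-1}$ along each path. The sign $\varepsilon_e$ is $+1$ on the path containing $e_0$ and $-1$ on the other.

**The coefficients.** For $E=E_{e,j}$, put $k_E=k_e$. Name its cells $c_E,c_E^*$ so that
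$$\operatorname{wt}(c_E^*)-\operatorname{wt}(c_E)=\varepsilon_e\rho_{e,j}.$$
List $c_E$ before $c_E^*$, and let $Y_E$ be the initial segment ending at $c_E$.

Apply Lemma 10 to $\sum n_E\theta_{Y_E}$, summed over the active level sets. Each inactive level set contributes a one-dimensional factor. An active level set contributes $\operatorname{Sym}^{n_E}(\mathbb C^2)$ twisted by a power of the determinant. Its weights, each of multiplicity one, are
$$\sum_{c\in E}A(c)\operatorname{wt}(c)+t_E\big(\operatorname{wt}(c_E^*)-\operatorname{wt}(c_E)\big),\qquad0\le t_E\le n_E.$$
The description of the linear relations now gives
$$g\Big(\sum_E n_E\theta_{Y_E}\Big)=\#\{t\in\mathbb Z:0\le k_Et\le n_E\text{ for all }E\}=1+\min_E\Big\lfloor\frac{n_E}{k_E}\Big\rfloor. \tag{5}$$

For $E_0=E_{e_0,1}$, we have $k_{E_0}=1$, $c_{E_0}=(1,2)$ and $c_{E_0}^*=(2,1)$. Hence $Y_{E_0}$ is the diagram $(2)$, and $\theta_{Y_{E_0}}=\eta_0$. Set
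$$\theta=\sum_{E\ne E_0}\theta_{Y_E}.$$
Taking $n_{E_0}=s$ and all other $n_E=d$ in (5) gives the required formula.

Finally, $\theta$ has fewer than $2m(Q+1)$ summands, each of size at most $8m^2(Q+1)$. This gives the bound on $|\theta|$. ∎

### 6.4 Proof of Corollary 4

The upper bounds follow from Theorem 1, since $\Delta$ is nondecreasing in $a$ and $b$.

For fixed $a$ and large $b$, apply Theorem 3(a) with $Q=\lfloor(b-3)/(a-1)\rfloor-1$. This gives
$$\tfrac12Q^{a-1}\le C(a,b)\le2\Delta\le2b^{a-1},$$
which proves the first assertion.

For the second, assume by symmetry that $36\le a\le b$. Put $m=\lfloor a/6\rfloor$ and $Q=\lfloor b/(2m)\rfloor-1$. Then $4m\le a$, $2m(Q+1)\le b$, $m-2\ge a/12$ and $Q\ge\max\{2,b/a\}$. In particular,
$$\Delta\le\binom{a+b}a\le(8b/a)^a\le Q^{4a}.$$

Take $\theta$ from Theorem 3(b). It is stable with $D(\theta;\eta_0)=Q^{m-1}$, so $C(a,b)\ge Q^{m-1}/2$. Also
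$$g\big(d(\eta_0+\theta)\big)=1+\lfloor d/Q^{m-1}\rfloor,$$
so $N(a,b)\ge Q^{m-1}$. Both quantities are therefore at least $Q^{m-2}\ge Q^{a/12}\ge\Delta^{1/48}$. ∎
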